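\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Restricted simultaneous approximation]{Restricted simultaneous Diophantine approximation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baier and Ghosh on approximating almost all points of a Diophantine line by fractions with a prime denominator and one prime numerator. The pigeonhole principle reduces the metric part of the problem to the classical upper bound for prime pairs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How well can a typical point of a line be approximated by rational points whose denominator and first numerator are both prime? For a single real number, Harman \cite{H88} proved an analogue of Khintchine's theorem. Harman and Jones \cite{HJ} introduced prime constraints on the curves $(\alpha,\alpha^{\tau})$. Baier and Ghosh then treated lines, first in the plane \cite{BG15} and later in every dimension \cite{BG}. For lines through the origin of the plane, Jiang \cite{J} has recently raised their exponent from $1/5$ to $1/3$, using deep work of Matom\"aki. The proofs in \cite{HJ,BG15,BG,J} follow a common plan. The number of solutions is bounded from below on average. It is then bounded from above by sifting a sequence that depends on $\alpha$, and the remainder terms are expanded in Fourier series and integrated over $\alpha$.

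In this note we prove the main theorem of \cite{BG} by a direct second moment argument. Write $\|x\|$ for the distance from $x$ to $\Z$. A vector $\bc\in\R^d$ is \emph{$k$-Diophantine} if, for some $C>0$,
\begin{equation}\label{dioph}
\|\bv\cdot\bc\|>C\|\bv\|_\infty^{-k}\qquad(\bv\in\Z^d,\ \bv\ne\mathbf 0).
\end{equation}

\begin{theorem}\label{main}
Suppose that $k\ge d\ge1$ and that $\bc=(c_1,\dots,c_d)$ is a $k$-Diophantine vector with positive entries. Put
\[
\gamma:=\frac1{2d(k+1)+k}.
\]
For Lebesgue almost every $\alpha>0$, the system
\begin{equation}\label{system}
\begin{split}
0&<p\alpha-r<p^{-\gamma}(\log p)^8,\\
0&<pc_i\alpha-q_i<p^{-\gamma}(\log p)^8\qquad(1\le i\le d)
\end{split}
\end{equation}
has infinitely many solutions in primes $p,r$ and positive integers $q_1,\dots,q_d$.
\end{theorem}

\noindent{\bf Remarks}:
\begin{enumerate}
\item Theorem 1.1 of \cite{BG} is the same statement with $p^{-\gamma_{d,k}+\varepsilon}$ on the right of \eqref{system}, where $\gamma_{d,k}=1/(d(3k+2))$. Since $d(3k+2)=2d(k+1)+dk$, we have $\gamma\ge\gamma_{d,k}$, with strict inequality for $d\ge2$. So Theorem \ref{main} contains that result in full. For $d=1$, the exponent in \cite{J} is better.

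\item The simplification comes from discarding most of the admissible numerators $r$ and keeping only those in one interval of length $\sqrt N$, where $r\asymp N$. Two solutions for the same $\alpha$ then give a prime pair $p,\ p+j$ with $p$ in a prescribed long interval, and the textbook bound for such pairs controls the second moment. This replaces the whole of \cite[\S4]{BG}: the sifting of $n[n\alpha]$, the $(d+1)$-dimensional Fourier expansion, the averaging of the remainders and the second use of \eqref{dioph}. Moreover, a crude lower bound for the number of numerators now suffices. Hence the asymptotic formula of \cite[\S3]{BG} and Vaaler's approximation are not needed either.

\item Besides the prime number theorem, we use two classical facts about primes. One is Vinogradov's exponential sum estimate (Lemma \ref{vino}). As \cite{BG} derives an estimate of this kind instead of quoting it, we include the standard proof in an appendix. The other is the bound for prime pairs (Lemma \ref{pairs}), which is the most basic instance of the two-dimensional upper bound sieve quoted in \cite{BG}.

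\item The passage to primes $r$ with all $\|c_ir\|$ small comes from \cite{BG15,BG}. Finding such primes by exponential sums goes back to Vinogradov; see \cite{V}, and \cite{BF} for the simultaneous problem. Our first moment is computed as in \cite[\S3]{J}, by fixing $r$ and applying the prime number theorem to $p$. The kernel in Section 3 is a classical Jackson-type kernel, and it also appears in \cite{J}. Second moments with sieve bounds for the overlaps are a standard tool in Harman's work \cite{H88,H97,Hbook}. The step that appears to be new in this problem is the localisation of $r$ described in Remark (2).
\end{enumerate}

\section{A metrical reduction}

Throughout, $\lambda$ is Lebesgue measure, $e(x)=e^{2\pi ix}$, $N$ is a large integer, and
\[
L:=\log N,\qquad \delta:=N^{-\gamma}L^7.
\]
The letter $I$ stands for an interval $[a,b]$ with $0<a<b$. From $k\ge d\ge1$ we get $d\gamma\le1/5$, and in particular $\delta\ge N^{-1/5}$. We begin with a standard consequence of Lebesgue's density theorem.

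\begin{lemma}\label{density}
Let $E_N\subseteq(0,\infty)$ be measurable sets and let $\kappa>0$. Suppose that for every $I$ we have $\lambda(E_N\cap I)\ge\kappa\lambda(I)$ for infinitely many $N$. Then almost every $\beta>0$ belongs to infinitely many $E_N$.
\end{lemma}

\begin{proof}
For each $M$, the set $(0,\infty)\setminus\bigcup_{N\ge M}E_N$ occupies a proportion at most $1-\kappa$ of every $I$. It has no density point, so it is null.
\end{proof}

The proof splits into two independent statements. The first involves no metric theory, and the second does not involve $\bc$.

\begin{theorem}\label{two}
(i) For all large $N$, at least $N^{4/5}$ primes $r\in(N,2N]$ satisfy
\[
\|c_ir\|\le\delta/L\qquad(1\le i\le d).
\]

(ii) There is an absolute constant $\kappa>0$ with the following property. Let $N$ be large in terms of $I$ and $\gamma$, and let $R$ be any set of at least $N^{4/5}$ integers in $(N,2N]$. Then
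\[
E(R):=\{\beta>0:\ \delta<p-r\beta<2\delta\text{ for some $r\in R$ and some prime $p$}\}
\]
satisfies $\lambda(E(R)\cap I)\ge\kappa\lambda(I)$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
Let $R_N$ be the set of primes in (i). Inversion preserves null subsets of $(0,\infty)$. So by (ii) and Lemma \ref{density}, almost every $\alpha>0$ satisfies $1/\alpha\in E(R_N)$ for infinitely many $N$. Fix such an $\alpha$. For each of these $N$ there are primes $p$ and $r\in R_N$ with
\[
\alpha\delta<p\alpha-r<2\alpha\delta.
\]
Let $q_i$ be the integer nearest to $c_ir$. Then
\[
pc_i\alpha-q_i=c_i(p\alpha-r)+(c_ir-q_i),\qquad |c_ir-q_i|\le\delta/L.
\]
For large $N$ it follows that $q_i>0$ and $0<pc_i\alpha-q_i<3c_i\alpha\delta$. Also $p\asymp_\alpha N$, so $\delta=o(p^{-\gamma}(\log p)^8)$ and \eqref{system} holds. Since $r>N$, we obtain infinitely many solutions.
\end{proof}

\section{Proof of Theorem \ref{two}(\MakeLowercase{i})}

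Apart from Lemma \ref{vino}, implied constants in this section may depend on $C$, $d$ and $k$.

\subsection{Exponential sums over primes}
Put $S(\theta):=\sum_{N<n\le2N}\Lambda(n)e(n\theta)$.

\begin{lemma}[Vinogradov, Vaughan]\label{vino}
If $|\theta-f/q|\le q^{-2}$ with coprime integers $f$ and $q\ge1$, then, with an absolute implied constant,
\[
S(\theta)\ll\big(Nq^{-1/2}+N^{4/5}+(Nq)^{1/2}\big)L^4.
\]
\end{lemma}

\begin{proof}
See \cite[Chapter 25]{D}, or the appendix.
\end{proof}

Let $\bv\in\Z^d$ with $0<\|\bv\|_\infty\le N^\gamma$. By the definition of $\gamma$,
\[
Q:=N^{1-2d\gamma}=N^{k(2d+1)\gamma}.
\]
Dirichlet's theorem gives coprime $f,q$ with $1\le q\le Q$ and $|q\,\bv\cdot\bc-f|\le1/Q$. Applying \eqref{dioph} to $q\bv$ gives $(qN^\gamma)^k>CQ$. Thus $N^{2d\gamma}\ll q\le N^{1-2d\gamma}$. Since $d\gamma\le1/5$, Lemma \ref{vino} yields
\begin{equation}\label{Sbound}
S(\bv\cdot\bc)\ll N^{1-d\gamma}L^4\qquad(0<\|\bv\|_\infty\le N^\gamma).
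\end{equation}

\subsection{Counting with a positive kernel}
Let $H:=\lceil N^\gamma L^{-6}\rceil$ and $m:=\lceil L\rceil$. Then $1/H\le\delta/L$, and $mH\le2N^\gamma L^{-5}\le N^\gamma$ for large $N$. Define
\[
D(x):=\frac1H\sum_{0\le h<H}e(hx),\qquad
K(\bx):=\prod_{i=1}^d|D(x_i)|^{2m}=\sum_{\|\bv\|_\infty<mH}w(\bv)e(\bv\cdot\bx).
\]
We have $0\le K\le1$, $w(\bv)\ge0$ and $\sum_{\bv}w(\bv)=K(\mathbf 0)=1$. The polynomial $D^m$ has at most $mH$ nonzero coefficients, and their sum is $1$. So Parseval's identity and the Cauchy--Schwarz inequality give
\[
w(\mathbf 0)=\Big(\int_0^1|D(x)|^{2m}\,dx\Big)^d\ge(mH)^{-d}\gg N^{-d\gamma}L^5.
\]
Together with \eqref{Sbound} and $S(0)\sim N$, this shows that
\begin{equation}\label{weighted}
\sum_{N<n\le2N}\Lambda(n)K(n\bc)=w(\mathbf 0)S(0)+O(N^{1-d\gamma}L^4)\gg N^{1-d\gamma}L^5\ge N^{4/5}L^5.
\end{equation}

Now $|D(x)|\le(2H\|x\|)^{-1}$. Hence $K(n\bc)\le4^{-m}\le1/N$ whenever $\|c_in\|>1/H$ for some $i$, and these $n$ contribute $O(1)$ to \eqref{weighted}. Proper prime powers contribute $O(N^{1/2}L)$. Every other nonzero term is at most $\log2N$ and comes from a prime $r$ with $\|c_ir\|\le1/H\le\delta/L$ for all $i$. There are therefore $\gg N^{4/5}L^4$ such primes, which proves (i). \qed

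\section{Proof of Theorem \ref{two}(\MakeLowercase{ii})}

In this section all implied constants are absolute. Only the threshold for $N$ depends on $I=[a,b]$ and $\gamma$. In particular, we may assume that $2\delta<\min(1,a)$ and $\delta L\le1$.

\subsection{Localisation and the first moment}
Cover $(N,2N]$ by at most $2N^{1/2}$ intervals of length $N^{1/2}$, and keep only the part of $R$ in the most populated one. This can only shrink $E(R)$. From now on, therefore,
\[
\#R\ge\tfrac12N^{3/10},\qquad |s-r|\le N^{1/2}\quad(r,s\in R).
\]
Put $G:=\delta\,\#R/L$. Then $G\ge N^{1/10}/(2L)$, which tends to infinity.

For $r\in R$, the set $A_r:=E(\{r\})$ is the disjoint union, over primes $p$, of the intervals
\[
J(r,p):=\Big(\frac{p-2\delta}r,\frac{p-\delta}r\Big),
\]
each of length $\delta/r$. The interval $J(r,p)$ lies in $I$ if $ar+1\le p\le br$, and it misses $I$ unless $ar\le p\le br+1$. By the prime number theorem, $\lambda(A_r\cap I)\sim\lambda(I)\delta/L$ uniformly for $r\in(N,2N]$. So $F:=\sum_{r\in R}\mathbf 1_{A_r}$ satisfies
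\begin{equation}\label{first}
\int_IF(\beta)\,d\beta\sim\lambda(I)G.
\end{equation}

\subsection{Overlaps and prime pairs}

\begin{lemma}[Brun, Selberg]\label{pairs}
Let $j\ge1$ be an integer and let $y\ge2$. In any interval of length $y$, the number of primes $p$ for which $p+j$ is prime is
\[
\ll\frac y{(\log y)^2}\sum_{t\mid j}\frac1t.
\]
\end{lemma}

\begin{proof}
For even $j$, see \cite[Corollary 3.14]{MV}. The arithmetic factor there is a constant multiple of $\prod(\ell-1)/(\ell-2)$, taken over the odd primes $\ell\mid j$, and this is $\ll\prod(1+1/\ell)\le\sum_{t\mid j}1/t$. For odd $j$, only $p=2$ can occur.
\end{proof}

Fix $r<s$ in $R$ and put $h:=s-r\le N^{1/2}$. Suppose that $p$ and $p+j$ are primes and that some $\beta\in I$ lies in $J(r,p)\cap J(s,p+j)$. Both $p-r\beta$ and $p+j-s\beta$ lie in $(\delta,2\delta)$, so $|j-h\beta|<\delta$. Consequently
\begin{equation}\label{ranges}
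ha-\delta<j<hb+\delta,\qquad
\Big|p-\frac{rj}h\Big|\le|p-r\beta|+\frac rh\,|h\beta-j|\le\frac{4N\delta}h.
\end{equation}
The first condition places $j$ in an interval of length at most $h\lambda(I)+1$, and it forces $1\le j\le N$. Summing over these $j$, we have
\[
\sum_j\sum_{t\mid j}\frac1t\le\sum_{t\le N}\frac1t\Big(\frac{h\lambda(I)}t+2\Big)\ll h\lambda(I)+L.
\]
For each $j$, the second condition in \eqref{ranges} places $p$ in an interval of length $y=8N\delta/h$. Thanks to the localisation, $y\ge N^{3/10}$, so Lemma \ref{pairs} applies with $\log y\gg L$. Each pair $(p,j)$ contributes at most $\delta/N$ to the measure of $A_r\cap A_s\cap I$. Hence
\begin{equation}\label{overlap}
\lambda(A_r\cap A_s\cap I)\ll\frac\delta N\cdot\frac{N\delta}{hL^2}\,\big(h\lambda(I)+L\big)
=\frac{\delta^2\lambda(I)}{L^2}+\frac{\delta^2}{(s-r)L}.
\end{equation}

\subsection{The second moment}
For each $r$ we have $\sum_{s\in R,\,s>r}(s-r)^{-1}\ll L$. Also $\delta^2\#R=\delta LG\le G$. Since $G\to\infty$, it follows from \eqref{first} and \eqref{overlap} that, for large $N$,
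\[
\int_IF^2=\int_IF+2\sum_{r<s}\lambda(A_r\cap A_s\cap I)\ll\lambda(I)G+\lambda(I)G^2+G\ll\lambda(I)G^2.
\]
As $F$ vanishes outside $E(R)$, the Cauchy--Schwarz inequality gives
\[
\lambda(E(R)\cap I)\ge\Big(\int_IF\Big)^2\Big/\int_IF^2\gg\lambda(I).
\]
This proves (ii), and with it Theorem \ref{main}. \qed

\appendix

\section{The classical proof of Lemma \ref{vino}}

The following argument is Vaughan's; compare \cite[Chapter 25]{D}. We may assume $q\le N$, since otherwise the bound is trivial. We first show that
\begin{equation}\label{minsum}
T(M):=\sum_{1\le t\le M}\min\Big(\frac Nt,\frac1{\|t\theta\|}\Big)\ll\Big(\frac Nq+q+M\Big)L\qquad(1\le M\le N).
\end{equation}
For $1\le t\le q/2$ we have $\|t\theta\|\ge1/q-t/q^2\ge1/(2q)$. So within each block $\nu q/2\le t<(\nu+1)q/2$, the points $t\theta$ are at least $1/(2q)$ apart modulo $1$. Those with $\|t\theta\|\ge1/(2q)$ contribute $O(qL)$. There are at most two others. They occur only if $\nu\ge1$, and they contribute $O(N/(\nu q))$. Summing over $0\le\nu\le2M/q$ gives \eqref{minsum}.

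Let $u=N^{2/5}$. Let the subscripts $\le$ and $>$ denote the restrictions of an arithmetic function to $[1,u]$ and $(u,\infty)$. From $\Lambda_>=\mu*1*\Lambda_>$ and $1*\Lambda=\log$ we get
\[
\Lambda_>=\mu_\le*\log-(\mu_\le*\Lambda_\le)*1+g*\Lambda_>,\qquad g:=\mu_>*1.
\]
The function $\mu_\le*\Lambda_\le$ is supported on $[1,u^2]$ and bounded by $L$. We sum geometric series, using partial summation for the factor $\log$. The first two terms then contribute
\[
\ll L\,T(u^2)\ll(N/q+q+N^{4/5})L^2
\]
to $S(\theta)$, which is acceptable.

The function $g$ vanishes on $[1,u]$ and is bounded by the divisor function, so $\sum_{t\le2M}g(t)^2\ll ML^3$ for $M\le N$. The third term splits into $O(L)$ sums
\[
B=\sum_{M<t\le2M}g(t)\sum_{N/t<l\le2N/t}\Lambda_>(l)e(tl\theta),\qquad u\le M\le2N/u.
\]
Apply the Cauchy--Schwarz inequality in $t$, expand the square, and sum the geometric series in $t$. By \eqref{minsum},
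\begin{align*}
|B|^2&\ll ML^5\sum_{l,l'\le2N/M}\min\Big(M,\frac1{\|(l-l')\theta\|}\Big)\\
&\ll NL^5\big(M+T(2N/M)\big)\ll NL^6\big(N^{3/5}+N/q+q\big).
\end{align*}
Taking square roots and adding the $O(L)$ sums proves the lemma. \qed

\end{document}
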